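\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_2}

\begin{document}
\title{Particle-Time Duality in the Kicked Ising Chain without Disorder:
Form Factor and Gaussian Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particle-time duality expresses traces of the kicked Ising propagator through
the eigenvalues of a dual operator. On the self-dual line these all have unit
modulus, so none of them dominates for long chains. We treat this case for the
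homogeneous chain, without disorder and without any random matrix assumption.
For all but countably many fields, the form factor averaged over the chain
length is $2^{T+o(T)}$ at odd times $T$. If the multiplicative order of $2$
modulo $T$ is at least $T^{3/4+\varepsilon}$, the trace is asymptotically a real
Gaussian variable of variance $2^{T+1}$, up to an explicit phase. The proof uses
a $2$-adic perturbation theory in whose lowest order the interacting chain is free.
\end{abstract}

\noindent Pacs: 05.45.Mt, 75.10.Pq, 02.10.De

\section{Introduction}

Akila, Waltner, Gutkin and Guhr \cite{AWGG2} asked whether a large number of
particles produces universal spectral fluctuations at short times. They studied
the Kicked Ising Chain (KIC), where the trace of the propagator for $N$ spins and
$T$ steps is the trace of the $N$-th power of a $2^T\times2^T$ dual operator
\cite{AWGG1}. They approximated the density of states by the largest dual
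eigenvalues and gave the form factor exactly for $T\le3$, which explained
anomalies seen in \cite{PP}. The limit $N\to\infty$ at large $T$ in the chaotic
regime was left as an open problem.

The exact results obtained since then for this limit rely on disorder. In the
self-dual KIC with independent random longitudinal fields, Bertini, Kos and
Prosen \cite{BKP} proved that the form factor tends to $2T$ for odd $T\ge7$. They
later extended the method to other dual-unitary circuits \cite{BKP2}. Flack,
Bertini and Prosen \cite{FBP} found lower bounds on the higher moments, together
with numerical evidence that the trace becomes a real Gaussian variable, see also
\cite{GS}. Its reality is due to a symmetry found by Braun et al.\ \cite{Braun}.
Translation invariant circuits have been treated analytically in the limit of
large local dimension \cite{Chan}.

Here we return to the homogeneous spin-$1/2$ chain of \cite{AWGG2}, on its
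self-dual line. No disorder average damps the dual eigenvalues, and the moments
of the trace count the multiplicative relations among them. Symmetries give a
lower bound on this number. The difficulty is to show that there are few other
relations. Such no-resonance conditions are usually assumed \cite{RP}, and
Gaussian statistics are known to follow from them \cite{CVOH}. For some families
of Hamiltonians, non-degeneracy has been proved by exhibiting a non-degenerate
solvable member \cite{KLW}. That argument is not available here, since the
solvable points of the self-dual line are highly degenerate. We expand instead
around a limit which is solvable in the $2$-adic sense. To our knowledge this
gives the first rigorous determination of the large-$T$ form factor, and of its
distribution, for a homogeneous KIC away from its solvable points.

Section \ref{sec:model} introduces the model and states the results. In section
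\ref{sec:spec} we compute the dual eigenvalues to second order in the $2$-adic
expansion. Section \ref{sec:ff} derives the results from this formula, and
section \ref{sec:end} lists what remains open.

\section{Model and Duality}\label{sec:model}

The Floquet operator of the periodic chain is
\begin{equation}
U_N=\exp\Big(-\iu J\sum_{n=1}^N\hat\sigma^z_n\hat\sigma^z_{n+1}\Big)
\exp\Big(-\iu\sum_{n=1}^N\bm b\cdot\hat{\bm\sigma}_n\Big),
\qquad \bm b=b\,(\sin\varphi,0,\cos\varphi).
\end{equation}
We work on the self-dual line $J=\pi/4$, $\sin b\sin\varphi=1/\sqrt2$, which is
parametrized by $b\in[\pi/4,\pi/2]$. Define the real number $h$ by
$\eu^{-\iu h}=\sqrt2(\cos b-\iu\sin b\cos\varphi)$. The kick on one spin equals
$\eu^{-\iu h\hat\sigma^z/2}\eu^{-\iu\pi\hat\sigma^x/4}\eu^{-\iu h\hat\sigma^z/2}$.
Hence $\eu^{\iu\pi N/4}U_N$ is conjugate to
\begin{equation}
W_N=\eu^{\iu\pi N/4}
\exp\Big(-\iu\sum_n\big(\tfrac\pi4\hat\sigma^z_n\hat\sigma^z_{n+1}
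+h\hat\sigma^z_n\big)\Big)\exp\Big(-\tfrac{\iu\pi}4\sum_n\hat\sigma^x_n\Big).
\end{equation}
Expand $\Tr W_N^T$ in classical spins on the $N\times T$ torus. An antiparallel
bond carries a factor $\iu$ in the particle direction and $-\iu$ in the time
direction. Each kind occurs an even number of times. If $w(\sigma)$ is their
total number, then
\begin{equation}\label{dual}
\cZ(N,T):=\eu^{\iu\pi NT/4}\Tr U_N^T
=2^{-NT/2}\sum_\sigma(-1)^{w(\sigma)/2}\eu^{-\iu h\sum\sigma_{n,t}}
=\Tr W_T^N .
\end{equation}
This is the duality of \cite{AWGG1}, with the unitary dual operator $W=W_T$.
Flipping all spins shows that $\cZ$ is real, as in \cite{Braun}. The spectrum of
$W$ is therefore invariant under complex conjugation, and $\det W=\pm1$. The
unnormalized form factor and the oscillating part of the density of states are
\begin{equation}\label{obs}
\cK(T,N)=\cZ(N,T)^2,\qquad
\rho_{\rm osc}(\vartheta)=\frac1{2^N\pi}\sum_{T\ge1}\cZ(N,T)
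\cos\big(T(\vartheta+\pi N/4)\big).
\end{equation}

As $\cZ$ oscillates with $N$, we use the average
$\langle\cdots\rangle=\lim_{N_0\to\infty}N_0^{-1}\sum_{N\le N_0}(\cdots)$.
By \eqref{dual}, $\langle\cZ^M\rangle$ is the number of ordered $M$-tuples of
eigenvalues of $W$, counted with multiplicity, whose product is $1$.

Throughout, $T=2r+1\ge3$ is odd and $\cos b$ is transcendental. This excludes
only countably many fields and allows, for example, $b=1$. We prove three
statements. None of their error terms depends on $b$.

\medskip\noindent
\textbf{(I)} \emph{As $T\to\infty$ through all odd integers,}
\begin{equation}\label{resI}
2^{T+1}\big(1-O(1/T)\big)\le\langle\cK(T,N)\rangle\le2^{T+o(T)} .
\end{equation}

\noindent
\textbf{(II)} \emph{Fix $0<\varepsilon<1/4$. Let $T\to\infty$ through odd
integers for which the multiplicative order of $2$ modulo $T$ satisfies}
\begin{equation}\label{order}
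\ord_T(2)\ge T^{3/4+\varepsilon}.
\end{equation}
\emph{The odd moments of $\cZ$ vanish, and for each even $M$}
\begin{equation}\label{resII}
\langle\cZ(N,T)^M\rangle=(M-1)!!\;2^{M(T+1)/2}\,\big(1+o(1)\big).
\end{equation}
\emph{Thus the distribution of $2^{-(T+1)/2}\cZ(N,T)$ over $N$ tends to the
standard normal law. The same limiting moments are obtained if $b$ is averaged
with any probability density, and $N\to\infty$ is taken before $T\to\infty$
without averaging over $N$. Here the inner limit may be read as $\limsup$ or
$\liminf$.}

\medskip\noindent
\textbf{(III)} \emph{Let $T$ be a sufficiently large prime with primitive root
$2$. Then no eigenvalue of $W_T$ has multiplicity above two, and}
\begin{equation}\label{resIII}
2^{T+1}-\frac{2^T-2}{T}-2\le\langle\cK(T,N)\rangle\le2^{T+1}.
\end{equation}

\medskip
By \eqref{obs}, statement (II) gives the limiting law both of the form factor and
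of the $T$-th harmonic of the density of states.

Condition \eqref{order} holds for all large $T$ whose prime factors lie in a
fixed finite set, such as $T=3^j$, because then $\ord_T(2)\ge\text{const}\cdot T$.
Kurlberg \cite{Kurl} showed that it holds for all odd $T$ outside a set of
density zero, assuming the Riemann hypothesis for Dedekind zeta functions. There
are infinitely many primes as in (III) under the same hypothesis \cite{Hooley},
and unconditionally according to the recent preprint \cite{OAI}. None of these
results enters our proofs.

\section{Spectrum of the Dual Operator}\label{sec:spec}

We treat $\varpi=\sqrt2$ as a small parameter. In section \ref{sec:free} we show
that $W$ describes free modes in lowest order. Their interaction is computed in
section \ref{sec:int}. It has poles at resonances of three modes, and section
\ref{sec:res} shows that these poles are distinct.

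\subsection{Free Modes}\label{sec:free}

The number $a=2\sin^2h=2-4\cos^2b$ is transcendental. Assign to a polynomial in
$\mathbb Q[a]$ the smallest $2$-adic valuation of its coefficients, and extend
this valuation to $\mathbb C$. Let $\cO\subset\mathbb C$ be the valuation ring and
$\mathfrak m$ its maximal ideal. The residue field $\cO/\mathfrak m$ has
characteristic $2$, and the residue of $a$ is transcendental over $\mathbb F_2$.
Algebraic numbers in $\cO$ have residues in $\Fbar$. We use the same symbol for
a number and its residue.

The residue of $\omega=\eu^{2\pi\iu/T}$ has order $T$, since $T$ is odd. For
$j\in\mathbb Z_T$ let $|j|\in\{0,\dots,r\}$ represent $\pm j$, and put
\begin{equation}
c_j=\omega^j+\omega^{-j},\qquad d_j=a+c_j,\qquad
\nu_j+\nu_j^{-1}=d_j,\qquad\nu_{-j}=\nu_j .
\end{equation}
The $d_j$ and $\nu_j$ are units of $\cO$, and $c_0,\dots,c_r$ have distinct
residues. In the residue field we have $(\nu_k/d_k)^2+\nu_k/d_k=1/d_k^2$. Up to an
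expression of the form $x^2+x$, the right-hand side is $1/(a+c_k)$. No non-empty
sum of these fractions has that form in $\Fbar(a)$, because it has simple poles.
By Artin--Schreier theory, the field $\mathbb E=\Fbar(a,\nu_0,\dots,\nu_r)$ thus has
automorphisms $\gamma_k$ over $\Fbar(a)$ which invert $\nu_k$ and fix the other
generators. Applying them gives
\begin{equation}\label{indep}
\prod_{k=0}^r\nu_k^{p_k}\in\Fbar\quad\Longrightarrow\quad p_0=\dots=p_r=0 .
\end{equation}

The dual dynamics $\alpha(X)=WXW^{-1}$ acts on the Pauli matrices as
\begin{equation}
\alpha(\hat\sigma^y_t)=\hat\sigma^z_t,\qquad
\alpha(\hat\sigma^z_t)=\hat\sigma^z_{t-1}\hat\sigma^z_{t+1}
\eu^{-2\iu h\hat\sigma^z_t}\hat\sigma^y_t .
\end{equation}
Introduce shifted operators by
$\hat\sigma^z_t=\iu\tan h\,(1+\varpi\theta_t)$ and
$\hat\sigma^y_t=\iu\tan h\,(1+\varpi\theta'_t)$. They commute on different
sites. On one site they obey
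\begin{equation}\label{rel}
\theta^2+\varpi\theta=\theta'^2+\varpi\theta'=-1/a,\qquad
\theta\theta'+\theta'\theta=-1-\varpi(\theta+\theta').
\end{equation}
Since $\eu^{-2\iu h\hat\sigma^z_t}=1+a\varpi\theta_t$ and
$-\tan^2h=(1-2/a)^{-1}$, we find $\alpha(\theta'_t)=\theta_t$ and
\begin{equation}\label{eom}
\alpha(\theta_t)=\frac{\varpi/a+E_1+\varpi E_2+2E_3+2\varpi E_4}{1-2/a}.
\end{equation}
Here $E_i$ is the $i$-th elementary symmetric polynomial of
$\theta_{t-1},\theta_{t+1},a\theta_t,\theta'_t$, with the factors in this order.

Let $\cA$ be the $\cO$-algebra generated by all $\theta_t,\theta'_t$. By
\eqref{rel}, the $4^T$ ordered square-free monomials form a basis of $\cA$. By
\eqref{eom}, $\alpha(\cA)\subset\cA$. Congruences between operators always refer
to $\cA$. The choice of $\cA$ is suggested by the Barnes--Wall lattice over
$\mathbb Z[\sqrt2]$, which the real Clifford group preserves \cite{NRS}.

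Modulo $\varpi$, equation \eqref{eom} is the linear map
$\theta_t\mapsto\theta_{t-1}+\theta_{t+1}+a\theta_t-\theta'_t$. Its eigenmodes are
\begin{equation}\label{modes}
\beta^+_j=\sum_t\omega^{jt}\big(\theta_t-\nu_j^{-1}\theta'_t\big),\qquad
\beta^-_j=\frac1{d_j}\sum_t\omega^{-jt}\big(\theta_t-\nu_j\theta'_t\big).
\end{equation}
We say that $\beta_j^\pm$ has weight $\nu_j^{\pm1}$, which is its eigenvalue,
and momentum $\pm j$. This change of generators is invertible over $\cO$. From
\eqref{rel},
\[
\Big(\sum_t(p_t\theta_t+q_t\theta'_t)\Big)^2
\equiv\sum_t\Big(\frac{p_t^2+q_t^2}{a}+p_tq_t\Big)\pmod\varpi .
\]
Together with $d_0\equiv a$, this shows that modulo $\varpi$
\begin{equation}\label{fock}
(\beta^\pm_j)^2\equiv0,\qquad[\beta^-_j,\beta^+_l]\equiv\delta_{jl},\qquad
[\beta^\pm_j,\beta^\pm_l]\equiv0 .
\end{equation}
In characteristic $2$ these are the relations of $T$ fermion modes. Hence
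$\cA/\varpi\cA$ is a full matrix algebra of size $2^T$.

For a non-zero vector $v$ put $L=\cA v$. This module is finitely generated and
torsion free over a valuation ring, so it is free, of rank $2^T$. The map
$\cA\to\End L$ is bijective modulo $\mathfrak m$, because a matrix algebra over a
field is simple. By Nakayama's lemma $\cA=\End L$. Thus $L/\varpi L$ is the Fock
space of \eqref{fock}, with occupation numbers $n\in\{0,1\}^{\mathbb Z_T}$.

The algebra $\End(WL)=\alpha(\cA)$ preserves $L$, so $WL$ is a scalar multiple of
$L$. Since $\det W=\pm1$, we have $WL=L$. Modulo $\varpi$, conjugation by $W$
multiplies each mode by its weight. Therefore $W$ is congruent to a multiple of
the diagonal matrix with entries
\begin{equation}
\lambda_n=\prod_j\nu_j^{n_j}.
\end{equation}
By \eqref{indep}, different monomials $\lambda$ have different residues. The
corresponding factors of the characteristic polynomial are then coprime over
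$\cO$, and $L=\bigoplus_\lambda L_\lambda$ splits into $W$-invariant blocks. The
block $L_1$ has rank one. Let $|0\rangle$ be a generator and $\Lambda_0$ its
eigenvalue. On $L_\lambda$ we have $W\equiv\Lambda_0\lambda\pmod\varpi$.

The blocks are large, because $\nu_k=\nu_{-k}$. They give only the bound
$\langle\cK\rangle\le2\cdot6^r$, which has the growth rate found for the
integrable chain in \cite{AWGG2}. We need the correction which splits them.

\subsection{Interaction of the Modes}\label{sec:int}

For each mode $\beta$, of weight $\nu$, equation \eqref{eom} takes the form
\begin{equation}\label{exp}
\alpha(\beta)\equiv\nu\beta+\varpi Q_\beta+2C_\beta\pmod{\varpi^3}.
\end{equation}
The non-commutative polynomial $Q_\beta$ has terms of degree $2$ and $0$, and
$C_\beta$ has terms of degree $3$ and $1$. Both have the momentum of $\beta$.

For a monomial $\mu$ in the $\nu_k^{\pm1}$, let $[X]_\mu$ be the component of
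$X\in\cA$ which maps each $L_\lambda$ to $L_{\mu\lambda}$. Taking components
commutes with $\alpha$. Modulo $\varpi$ it selects the monomials of weight $\mu$.
Write $\tilde\beta=[\beta]_\nu$ and $\beta=\tilde\beta+\varpi\delta_\beta$. The
components $\mu\ne\nu$ of \eqref{exp} give
\begin{equation}\label{delta}
\delta_\beta\equiv\sum_{\mu\neq\nu}\frac{[Q_\beta]_\mu}{\mu-\nu}\pmod\varpi .
\end{equation}
A product of zero or two weights is never a weight, so $Q_\beta$ evaluated on
the $\tilde\beta$ has no component $\nu$. The component $\nu$ of \eqref{exp} is
therefore
\begin{equation}\label{nf}
\alpha(\tilde\beta)\equiv\nu\tilde\beta
+2\,[\,C_\beta+\mathrm dQ_\beta(\delta)\,]_\nu\pmod{\varpi^3},
\end{equation}
where $\mathrm dQ_\beta(\delta)$ replaces one factor at a time by its $\delta$.

Take $\beta=\beta_j^+$. Modulo $\varpi$ the bracket has degree at most three,
weight $\nu_j$ and momentum $j$. By \eqref{indep} its cubic monomials are
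$\beta^+_{\pm j}\beta^+_l\beta^-_{\pm l}$. Since $T$ is odd, those of momentum
$j$ can all be written as $\beta^+_j\beta^+_l\beta^-_l$. Hence
\begin{equation}\label{nf2}
\alpha(\tilde\beta^+_j)\equiv\nu_j\tilde\beta^+_j
\Big(1+2\ell_j+2\sum_{l\ne j}V_{jl}\,\beta^+_l\beta^-_l\Big)\pmod{\varpi^3}
\end{equation}
for some $\ell_j,V_{jl}\in\cO$. Reflection symmetry gives
$\ell_j\equiv\ell_{-j}$. We will not need the value of $\ell_j$.

The vectors $\prod_j(\tilde\beta^+_j)^{n_j}|0\rangle$ lie in $L_{\lambda_n}$ and
form a basis of $L$. In this basis, \eqref{nf2} shows that
$W=\Lambda_0\lambda(1+2F)$ on each block, with an integral matrix $F$ that is
diagonal modulo $\varpi$. The eigenvalues of $W$ can thus be labelled so that
\begin{equation}\label{eig}
\Lambda_n=\Lambda_0\lambda_n(1+2f_n),\qquad
f_n\equiv f(n):=\sum_j\ell_jn_j+\sum_{\{j,l\}}V_{jl}n_jn_l\pmod{\mathfrak m}.
\end{equation}
The last sum runs over unordered pairs of distinct modes. The symmetry of
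$V_{jl}$ used here is evident from the formula derived next.

By \eqref{fock}, the cubic part of \eqref{nf} can be evaluated as if the
variables commuted and had vanishing squares. It depends only on the quadratic
part of $Q$ and the cubic part of $C$, modulo $\varpi$ and modulo squares. We may
therefore replace \eqref{eom} by the following map of commuting variables, which
has the same data:
\begin{equation}\label{class}
1+\varpi\alpha(\theta_t)=
\frac{(1+\varpi\theta_{t-1})(1+\varpi\theta_{t+1})(1+a\varpi\theta_t)}
{1+\varpi\theta'_t}.
\end{equation}
For this map, \eqref{delta} and \eqref{nf} are the usual formulas for the cubic
normal form. They arise from the substitution
$\beta=\tilde\beta+\varpi\delta_\beta+\text{(cubic terms)}$ which removes the
non-resonant monomials. So $V_{jl}$ is a classical nonlinear frequency shift.

Let $s$ count the iterations of \eqref{class} and put
$1+\varpi\theta=\eu^\chi$. Then
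\begin{equation}
\chi_{s+1,t}+\chi_{s-1,t}-\chi_{s,t+1}-\chi_{s,t-1}
=\log(1-a+a\eu^{\chi})
=a\chi+\frac{\kappa_2}2\chi^2+\frac{\kappa_3}6\chi^3+\dots,
\end{equation}
with $\chi=\chi_{s,t}$, $\kappa_2=a(1-a)$ and $\kappa_3=\kappa_2(1-2a)$. Take the
plane waves $w_1=\nu_j^s\omega^{-jt}$, $w_2=\nu_l^s\omega^{-lt}$ and $w_3=1/w_2$,
with formal amplitudes obeying $\xi_i^2=0$. Define
\begin{equation}
D^\pm_{jl}=\nu_j\nu_l^{\pm1}+\nu_j^{-1}\nu_l^{\mp1}-d_{j\pm l}.
\end{equation}
These numbers are units by \eqref{indep}. Substitution shows that
\[
\chi=\sum_i\xi_iw_i+\kappa_2\Big(\frac{\xi_1\xi_2w_1w_2}{D^+_{jl}}
+\frac{\xi_1\xi_3w_1w_3}{D^-_{jl}}-\frac{\xi_2\xi_3}a\Big)
+\xi_1\xi_2\xi_3\,\varrho\,s\,w_1
\]
is a solution if
\[
\varrho\,(\nu_j-\nu_j^{-1})=\kappa_3+\kappa_2^2
\Big(\frac1{D^+_{jl}}+\frac1{D^-_{jl}}-\frac1a\Big).
\]
To first order in the $\xi_i$, only $\beta_j^+$, $\beta_l^+$ and $\beta_l^-$ are
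excited. By \eqref{modes}, the leading term of $2\beta^+_l\beta^-_l$ is
$-\xi_2\xi_3T^2(\nu_l-\nu_l^{-1})^2/d_l$, whose coefficient has residue $d_l$.
Comparing the term linear in $s$ with \eqref{nf2} gives
$\varrho\equiv V_{jl}d_l$. In the residue field, where we work from now on unless
complex eigenvalues appear, the result is
\begin{equation}\label{V}
V_{jl}=\frac{a^2(1+a)}{d_jd_l}
\Big[1+(1+a)\Big(\frac1{D^+_{jl}}+\frac1{D^-_{jl}}\Big)\Big].
\end{equation}
It satisfies $V_{jl}=V_{lj}=V_{-j,-l}$. The automorphism $\gamma_k$ acts on these
coefficients by exchanging the indices $k$ and $-k$.

\subsection{Three-Mode Resonances}\label{sec:res}

By a triple $\Delta=(j,l,m)$ we mean three elements of $\mathbb Z_T$ with sum
zero, in any order. Let $e_1,e_2,e_3$ be the elementary symmetric functions of
$c_j,c_l,c_m$. The identity $c_j^2+c_l^2+c_m^2-c_jc_lc_m=4$ reduces to
$e_3=e_1^2$. Define
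\begin{equation}\label{R}
R_\Delta=a^2+(1+e_1)a+e_2=z^2+(1+e_1)z+c_{j-l},\qquad z=a+1+c_j+c_l .
\end{equation}
Then
\begin{equation}\label{norm}
D^+_{jl}+D^-_{j,-l}=d_jd_l,\qquad
D^+_{jl}D^-_{j,-l}=d_j^2+d_l^2+d_m^2+d_jd_ld_m=aR_\Delta .
\end{equation}
In particular $R_{(k,k,-2k)}=(a+1)(a+c_{2k})$, also for $k=0$.

Call $k\in\{1,\dots,r\}$ singly occupied if $n_k+n_{-k}=1$. Split the singly
occupied indices into two sets $A$ and $B$, and exchange $n_k$ with $n_{-k}$ for
$k\in A$. Only the interactions between $A$ and $B$ change. By \eqref{V} and
\eqref{norm}, $f(n)$ changes by
\begin{equation}\label{Phi}
\Phi(A,B)=\sum_{k\in A,\,l\in B}(V_{kl}+V_{k,-l})
=a(1+a)^2\sum_{k\in A,\,l\in B}
\Big(\frac1{R_{(k,l,-k-l)}}+\frac1{R_{(k,-l,l-k)}}\Big).
\end{equation}
Suppose that $B=A^c$ is the complement of $A$ in $\{1,\dots,r\}$. A triple with
three different absolute values then occurs twice or not at all. The remaining
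triples give
\begin{equation}\label{Phic}
\Phi(A,A^c)=a(1+a)\sum_{k=1}^r\frac{1_A(k)+1_A(|2k|)}{a+c_{2k}} .
\end{equation}
Every non-zero term has its own pole. Indeed $c_{2k}\ne0$, and $c_{2k}=1$ only if
$|2k|=k$, in which case the numerator vanishes.

Call $\Delta=(j,l,m)$ \emph{regular} if its entries are distinct and
$\gcd(j,l,T)\le T^\varepsilon$. The arithmetic condition \eqref{order} is needed
only for the following fact.

\medskip\noindent
\emph{Isolation of the poles. Let $T$ be large and satisfy \eqref{order}. If
$\Delta$ is regular and $R_\Delta$ shares a root with $R_{\Delta'}$, then
$\Delta'=\pm\Delta$. In particular, the roots of $R_\Delta$ differ from $1$ and
from all $c_k$, including $c_0=0$.}

\medskip
For the proof, let $k_1,k_2$ be two entries of $\Delta$ and $k_3,k_4$ two entries
of $\Delta'$. Let $Y$ be the largest integer with $Y^4<T^{1-\varepsilon}$.
Dirichlet's approximation theorem gives $1\le t\le Y^4$ such that
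$tk_i\equiv p_i\pmod T$ with $|p_i|\le T/Y$. By regularity, $p_1$ and $p_2$ are
not both zero. Put $g=\gcd(t,T)$, and choose $t^*$ coprime to $T$ and inverse to
$t/g$ modulo $T/g$. Then
\[
\omega^{k_i}=\eta_i\,\zeta_0^{p_i/g},\qquad\zeta_0=\omega^{t^*},\qquad\eta_i^g=1 .
\]

Now replace $\zeta_0$ by a variable $\zeta$. The resultant of $R_\Delta$ and
$R_{\Delta'}$ becomes a Laurent polynomial over $\mathbb F_2(\eta_1,\dots,\eta_4)$,
with exponents bounded by $7T/(gY)$ in absolute value. It vanishes at $\zeta_0$.
The degree of $\zeta_0$ over this field is at least $\ord_T(2)/g$, which exceeds
$14T/(gY)$ for large $T$. So the resultant vanishes identically.

If $R_\Delta$ is irreducible over $\Fbar(\zeta)$, the two polynomials must be
equal. At $\zeta=\zeta_0$ the triples then have the same $e_1,e_2,e_3$, and hence
the same entries up to signs. As both sum to zero, $\Delta'=\pm\Delta$.

It remains to decide when $R_\Delta$ is reducible. The entries of $\Delta$ have
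become three distinct monomials $u,v,w$ in $\zeta$, not all constant, with
$uvw=1$. If $R_\Delta$ is reducible, its two roots $z$ in \eqref{R} are Laurent
polynomials with sum $1+e_1$ and product $u/v+v/u\ne0$. There are three cases.

\emph{No monomial is constant.} After a permutation, and $\zeta\to1/\zeta$ if
necessary, $u$ and $v$ have exponents $0<p\le q$. The sum of the roots has
extreme degrees $\pm(p+q)$, and their product has extreme degrees $\pm(q-p)$. So
the top degrees of the roots are $p+q$ and $-2p$, and their bottom degrees are
$2p$ and $-p-q$. Neither root can have a constant term. But their sum has
constant term $1$, a contradiction.

\emph{One monomial is $u=1$.} The equation is $z^2+z=v+1/v$. Its left side has
either no term of positive degree or at least two. Its right side has exactly
one, again a contradiction.

\emph{One monomial is a constant $u\ne1$.} With $c=u+1/u$ we have
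\[
R_\Delta=\Big(z+(1+u)v+\frac{u^2}{1+u}\Big)
\Big(z+\frac{1+u^{-1}}{v}+\frac1{u+u^2}\Big)+c+\frac1c .
\]
If $c\neq1$, a root would make both brackets monomials, although their sum has
three terms. If $c=1$, the roots are $a=1+v+w$ and $a=1+v^{-1}+w^{-1}$.

Only the last possibility survives. In that case $R_{\Delta'}$ is also reducible,
with one of these roots. Two monomials of $\Delta'$ cannot coincide, since its
roots would then be $1$ and $w'+1/w'$. So $\Delta'$ is of the same type, and
$v+w$ equals $v'+w'$ or $1/v'+1/w'$. This again gives $\Delta'=\pm\Delta$. The
last assertion follows by taking $\Delta'=(k,k,-2k)$.

\section{Spectral Form Factor}\label{sec:ff}

In section \ref{sec:sym} we derive necessary conditions for a multiplicative
relation, and count the relations due to symmetry. The upper bounds for (I), (II)
and (III) follow in sections \ref{sec:all}, \ref{sec:gauss} and \ref{sec:prime}.

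\subsection{Form Factor via Symmetries}\label{sec:sym}

Call a tuple of labels $(n^1,\dots,n^M)$ \emph{resonant} if
$\prod_i\Lambda_{n^i}$ is an algebraic number. This includes all tuples counted
by $\langle\cZ^M\rangle$. Collect the occupations of mode $j$ in
$x_j=(n^1_j,\dots,n^M_j)\in\mathbb F_2^M$, and put
$y_j=(x_j,x_{-j})\in\mathbb F_2^{2M}$. We write $\|\cdot\|$ for the number of ones.

Let $\Gamma=\Lambda_0^2\prod_j\nu_j$. By \eqref{eig},
$\det W\equiv\Gamma^{2^{T-1}}$, so $\Gamma\equiv1$ modulo $\mathfrak m$. The square
of $\prod_i\Lambda_{n^i}$ then has residue $\prod_j\nu_j^{2\|x_j\|-M}$. For a
resonant tuple, \eqref{indep} gives
\begin{equation}\label{weight}
\|x_0\|=M/2,\qquad\|y_k\|=M\quad(1\le k\le r).
\end{equation}
Hence all odd moments vanish, and $\pm1$ are not eigenvalues.

The case $M=2$ shows that the eigenvalue $\Lambda_0^{-1}$ has the fully occupied
label, so that $\Gamma(1+2f_{\rm full})=1$. For a resonant tuple we thus have
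\[
\prod_i\Lambda_{n^i}=(1+2f_{\rm full})^{-M/2}\prod_i(1+2f_{n^i}).
\]
Subtract $1$, divide by $2$ and take residues. The terms with $\ell_j$ cancel by
\eqref{weight}, and we obtain
\begin{equation}\label{cond}
\sum_if(n^i)+\frac M2f({\rm full})
=\sum_{\{j,l\}}V_{jl}\Big(x_j\cdot x_l+\frac M2\Big)\in\Fbar .
\end{equation}

We turn to the lower bounds. Opposite momentum sectors of $W$ have equal spectra,
by reflection symmetry. The zero momentum sector has dimension
$D_0=T^{-1}\sum_{t=1}^T2^{\gcd(t,T)}=O(2^T/T)$. Since $\langle\cK\rangle$ is the
sum of the squared multiplicities, it is at least $2^{T+1}-D_0$. This gives the
lower bounds in \eqref{resI} and \eqref{resIII}. The value $2^{T+1}$ is also the
plateau which random matrix theory predicts for a ring of $T$ spins \cite{AWGG2}.

At most $D_0$ eigenvalues have odd multiplicity. So the spectrum contains at
least $(2^T-D_0)/4$ disjoint quartets $\{\Lambda,\Lambda,\bar\Lambda,\bar\Lambda\}$.
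Each has $8$ ordered pairs with product $1$. Pair the $M$ positions and assign a
different quartet to each pair. This yields
\begin{equation}\label{lower}
\langle\cZ^M\rangle\ge(M-1)!!\;2^{M(T+1)/2}\big(1-O_M(1/T)\big).
\end{equation}

\subsection{All Odd Times --- Growth Rate}\label{sec:all}

If $\Lambda_n=\Lambda_{n'}$, then $\lambda_n=\lambda_{n'}$ and $f(n)=f(n')$. So
$n'$ arises from $n$ by an exchange as in \eqref{Phi}, with $\Phi(A,B)=0$. Each
pair $(A,B)$ belongs to $2^{r+1}$ pairs $(n,n')$. We must show that there are at
most $2^{r+o(T)}$ solutions $(A,B)$.

Put $u=\omega^k$ and $v=\omega^l$, and expand
$1/R_{(k,l,-k-l)}=\sum_{p\ge0}H_p(u,v)\,a^{-p-2}$. As Laurent polynomials in $u$,
the coefficients $1+e_1$ and $e_2$ have leading terms $(1+v)u$ and $vu^2$. So
$H_p$ has degree at most $p$, and its coefficient of $u^p$ is $1+v+\dots+v^p$.
The sum $H_p(u,v)+H_p(u,1/v)$ is invariant under $u\to1/u$ and vanishes at $u=1$.
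Summing it over $l\in B$ gives a polynomial $F_p$ in $c=u+1/u$, of degree at most
$p$ and without constant term. Its coefficient of $c^p$ is
\begin{equation}
g_p(B)=\sum_{l\in B}\sum_{i=1}^pc_{il}
=\sum_{l\in B}\Big(1+\frac{c_{(2p+1)l/2}}{c_{l/2}}\Big),
\end{equation}
where $l/2$ is taken in $\mathbb Z_T$.

The equation $\Phi(A,B)=0$ implies $\sum_{k\in A}F_p(c_k)=0$ for all $p$. The
$F_p$ with $1\le p\le r$ and $g_p(B)\neq0$ have different degrees. They are
therefore linearly independent on the $r$ distinct non-zero points $c_k$. If
$z(B)$ of the numbers $g_1(B),\dots,g_r(B)$ vanish, the indicator of $A$ lies in
a space of dimension $z(B)$. Such a space contains at most $2^{z(B)}$ vectors of
zeros and ones. The number of solutions is thus at most
\begin{equation}\label{sumI}
\sum_B2^{z(B)}=\sum_{I\subset\{1,\dots,r\}}
\#\{B:\ g_p(B)=0\text{ for all }p\in I\}.
\end{equation}

Squaring an equation $g_p(B)=0$ gives another linear equation for the indicator
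of $B$. Fix a large integer $S$, and let $0\le s<S$. In $g_p(B)^{2^s}$, the
element $l$ has the coefficient $1+P_i(c)/c^{2^s}$. Here $c=c_{l/2}$,
$i=|2^s(2p+1)|$, and $P_i$ is the polynomial with $P_i(u+1/u)=u^i+u^{-i}$. Put
\[
u_s(p)=|2^s(2p+1)|-2^s,\qquad U(I)=\{u_s(p):\ p\in I,\ 0\le s<S\}.
\]
After multiplication by $c^{2^S}$, the coefficient is a polynomial of degree
$u_s(p)+2^S$, provided $u_s(p)>0$. Different values of $u_s(p)$ strictly between
$0$ and $r-2^S$ therefore give independent equations. So the term $I$ in
\eqref{sumI} is at most $2^{r-|U(I)|+O_S(1)}$.

Each map $u_s$ is injective. Moreover, the $S$ numbers $u_s(p)$ are distinct for
all but $O_S(1)$ values of $p$. This is because a coincidence implies a linear
congruence for $2p+1$ whose coefficient is a non-zero integer of size at most $2^S$.

Given $I$, build $I_0\subset I$ by adding elements as long as one of them
enlarges $U(I_0)$ by at least $\sqrt S$. For large $T$ we have
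$|I_0|\le2r/\sqrt S$. Apart from $O_S(1)$ exceptions, each $p\in I$ has
$u_s(p)\notin U(I_0)$ for fewer than $\sqrt S$ values of $s$. By averaging, there
is one $s$ for which $I_1=\{p\in I:u_s(p)\notin U(I_0)\}$ has at most $2r/\sqrt S$
elements. Given $(I_0,s,I_1)$, injectivity leaves at most $2^{|U(I_0)|}$ choices
for $I$, and each has $|U(I)|\ge|U(I_0)|$. Hence
\[
\sum_I2^{-|U(I)|}\le S\Big(\sum_{i\le2r/\sqrt S}\binom ri\Big)^2 .
\]
The exponential growth rate of the right-hand side tends to zero as $S\to\infty$.
So \eqref{sumI} is at most $2^{r+o(T)}$, which proves (I).

\subsection{Times of Large Order --- Gaussian Statistics}\label{sec:gauss}

Assume \eqref{order} and fix an even $M$. We first read off the conditions which
the poles of \eqref{cond} impose. Let $\Delta=(j,l,m)$ be regular, and choose a
place of $\mathbb E$ above a root of $R_\Delta$. By \eqref{norm}, one of
$D^+_{jl}$ and $D^-_{j,-l}$ vanishes there. Thus
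$\nu_j\nu_l^{\pm1}\nu_m^{\pm1}=1$ at this place, for some choice of signs. Moving
the place with the $\gamma_k$, we can make both signs positive. This also works
for $\Delta=(0,l,-l)$, where the two signs must agree because $\nu_0\ne1$.

At this place $D^+_{pq}$ vanishes for each pair $\{p,q\}$ in $\Delta$ or
$-\Delta$. By \eqref{norm} and the isolation of the poles, no other denominator
in \eqref{V} vanishes. Furthermore,
\[
\frac1{d_pd_qD^+_{pq}}=\frac1{aR_\Delta}+\frac1{d_pd_qD^-_{p,-q}} .
\]
So all these $V_{pq}$ have the same non-zero polar part, that of
$a(1+a)^2/R_\Delta$. The sum \eqref{cond} has no poles, so their coefficients add
up to zero. For regular triples without a zero entry, and for those with one,
this gives respectively
\begin{align}
y_j\cdot y_l+y_l\cdot y_m+y_m\cdot y_j&=0,\label{tri}\\
x_0\cdot(x_l+x_{-l})&=x_l\cdot x_{-l}+M/2.\label{zero}
\end{align}
Let $\iota$ exchange the two halves of a vector in $\mathbb F_2^{2M}$. Applying
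$\gamma_k$ shows that \eqref{cond} still holds when $x_k$ and $x_{-k}$ are
exchanged. Hence \eqref{tri} remains true if $\iota$ is applied to any of its
three vectors.

Let $\Omega$ be the set of vectors in $\mathbb F_2^{2M}$ with $M$ ones. We count
the sequences $(y_1,\dots,y_r)\in\Omega^r$ which obey these conditions. Given a
perfect matching of the $2M$ coordinates, its \emph{matching space} $\cL$
consists of the vectors with exactly one $1$ on each pair. This is an affine
space of dimension $M$. Its direction $\cL_0$ satisfies $\cL_0^\perp=\cL_0$ and
determines $\cL$.

Conversely, every $M$-dimensional affine space inside $\Omega$ is a matching
space. On such a space the $2M$ functions $(-1)^{\text{coordinate}}$ are signed
characters with sum zero. They must cancel in pairs, and these pairs form the
matching.

We call a set of sequences negligible if it has at most $2^{(M-c)r}$ elements
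for large $T$, where $c>0$ depends only on $M$. Let $\eta>0$ be a small constant,
also depending only on $M$. A pair $(p,q)\in\Omega^2$ is \emph{$k$-frequent} if
$(y_{|l|},y_{|l+k|})=(p,q)$ for at least $\eta T$ values
$l\in\mathbb Z_T\setminus\{0,-k\}$. Let $\mathcal E_k$ be the span of the sums
$p+q$ of the $k$-frequent pairs. By the divisor bound, only $o(T)$ residues $l$
have $\gcd(l,T)>T^\varepsilon$. So for every $k$, all but $o(T)$ of the triples
$(k,l,-k-l)$ are regular. The count proceeds in four steps. The second borrows
the idea of a small fingerprint from the container method \cite{BMS}.

\medskip
\emph{Step 1: small spans.} Suppose that $\dim\mathcal E_k<M$ for some $k$ with
$\gcd(k,T)\le T^\varepsilon$. The graph on $\{1,\dots,r\}$ with edges
$\{|l|,|l+k|\}$ has at most $T^\varepsilon$ components. Along all but
$16^M\eta T$ edges, the increment of $y$ lies in $\mathcal E_k$. Specify $k$,
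$\mathcal E_k$ and the exceptional edges, and then $y$ along a spanning forest.
This leaves at most $2^{(M-1)r+O_M(\sqrt\eta)T+o(T)}$ sequences, a negligible
number for small $\eta$. We discard them.

\medskip
\emph{Step 2: covering by product sets.} For each remaining sequence there is a
set $\mathcal S\subset\{1,\dots,r\}$ of size at most $T^{2/3}$ with the following
property. For every $k$, each $k$-frequent pair occurs on a regular triple
$(k,l,-k-l)$ with $|l|,|l+k|\in\mathcal S$. To see this, include each index
independently with probability $T^{-1/3}$. A frequent pair occurs on at least
$\eta T/16$ disjoint edges that come from regular triples. It is missed with
probability at most $\exp(-\eta T^{1/3}/16)$, and a union bound applies.

Let $\Pi_k$ be the set of $s\in\Omega$ such that $s$ and $\iota s$ both satisfy
\eqref{tri} together with $y_{|l|}$ and $y_{|l+k|}$, for all regular triples with
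$|l|,|l+k|\in\mathcal S$. The sequence lies in the box
$\Pi_1\times\dots\times\Pi_r$. This box depends only on $\mathcal S$ and the
values on it, so only $2^{o(T)}$ boxes occur. Each $\Pi_k$ is $\iota$-invariant.
Since $q\cdot q=0$ on $\Omega$, we also have
\begin{equation}\label{freq}
(s+q)\cdot(p+q)=0\qquad\text{for $s\in\Pi_k$ and $k$-frequent $(p,q)$.}
\end{equation}

Thus $\Pi_k$ lies in a coset of $\mathcal E_k^\perp$. By step 1, all but $o(T)$
factors have $|\Pi_k|\le2^M$, with equality only for a matching space. So every
box has at most $2^{Mr+o(T)}$ elements. The boxes in which fewer than $3r/4$
factors are matching spaces are negligible together, and we discard them.

\medskip
\emph{Step 3: a single matching.} Put $\kappa=4^{-|\Omega|-1}$ and require
$\eta<\kappa\,16^{-M}/2$. Call an element of a box typical if it has the
following property: whenever $(\Pi_{|l|},\Pi_{|l+k|})=(\Pi,\Pi')$ for at least
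$\kappa T$ values of $l$, all pairs in $\Pi\times\Pi'$ are $k$-frequent. A
uniformly random element has independent coordinates, and each coordinate
affects at most four values of $l$. By the bounded differences inequality
\cite{McD}, the atypical elements form an exponentially small fraction. Summed
over all boxes they are negligible.

Consider a sequence which is typical in its box, and let $\cL$ be the most common
matching space among the factors. For any $k$, the pigeonhole principle gives a
set $\Pi'$ such that $(\cL,\Pi')$ occurs at least $\kappa T$ times. Fix
$q\in\Pi'$ and vary $p\in\cL$ in \eqref{freq}. This gives
$\Pi_k\subset q+\cL_0$. Hence every factor which is a matching space equals $\cL$.
These factors make up at least three quarters of the box, so we may now take
$\Pi'=\cL$ for every $k$. It follows that all $y_k$ lie in the one
$\iota$-invariant matching space $\cL$.

\medskip
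\emph{Step 4: the possible matchings.} Label the coordinates by $(i,\pm)$ with
$1\le i\le M$. Suppose first that the matching joins $(i,+)$ to $(i,-)$. Then
every $k$ is singly occupied in $n^i$. Fix $x_0$ and the other labels, which can
be done in at most $2^M2^{(M-1)r}$ ways, and let $A=\{k:n^i_{-k}=1\}$. By
\eqref{cond}, $\Phi(A,A^c)$ is fixed up to a constant. By \eqref{Phic}, this
determines $A$ up to complement on each orbit of $k\mapsto|2k|$. There are at
most $(r+1)/2$ orbits, so this case is negligible.

Any other $\iota$-invariant matching groups the labels into pairs $\{i,i'\}$, and
joins $(i,+)$ to either $(i',+)$ or $(i',-)$. There are $(M-1)!!\,2^{M/2}$ such
matchings, each with $2^{Mr}$ sequences. Outside a negligible set, the indicator
vector of every pair $\{i,i'\}$ occurs as $x_l+x_{-l}$ for some $l$ with
$\gcd(l,T)\le T^\varepsilon$. Then \eqref{zero} fixes $n_0^i+n_0^{i'}$ for every
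pair, which leaves at most $2^{M/2}$ choices for $x_0$.

\medskip
The number of resonant tuples is therefore at most
\begin{equation}\label{upper}
(M-1)!!\;2^{M(r+1)}\big(1+o(1)\big).
\end{equation}
Together with \eqref{lower} this proves \eqref{resII}. At fixed $T$ the sequence
$\cZ(N,T)$ is bounded and all its moments exist, so it has a distribution over
$N$. The Gaussian limit follows by the method of moments.

For the average over $b$, choose the eigenvalues of the unitary family $W(h)$
real analytic in $h$ \cite{Kato}. If a product of $M$ eigenvalues is not
constant, its phase has an absolutely continuous distribution. The average of
its $N$-th power then tends to zero, by the Riemann--Lebesgue lemma. A constant
product is algebraic, because $W(0)$ has algebraic entries.

Now choose a field with transcendental $\cos b$ at which no non-constant product
equals $1$. At this field, \eqref{lower} bounds from below the number of products
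identically equal to $1$, while \eqref{upper} bounds from above the number of all
constant products. Constants other than $1$ therefore contribute only to the
error term. For odd $M$ there are no constant products. This completes the proof
of (II).

\subsection{Prime Times --- Absence of Further Degeneracies}\label{sec:prime}

Let $T$ be a large prime with primitive root $2$. Then \eqref{order} holds, and
every triple with distinct entries is regular. Suppose that $\Phi(A,B)=0$ with
$A$ and $B$ both non-empty. Put $A'=\pm A\cup\{0\}$ and $B'=\pm B\cup\{0\}$.

If $k\in\pm A$, $l\in\pm B$ and $|k+l|\notin A\cup B$, then the triple
$(k,l,-k-l)$ occurs exactly once in \eqref{Phi}, up to sign. Its pole cannot
cancel. Hence $A'+B'=A'\cup B'$, a set of size $|A'|+|B'|-1$.

If this size were at most $T-2$, Vosper's theorem \cite{Vosper} would imply that
$A'$ and $B'$ are arithmetic progressions with a common difference. Both are
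symmetric about $0$ and have odd length at least three, so both would contain
this difference. That contradicts $A\cap B=\emptyset$. Thus $B=A^c$. Now
\eqref{Phic} forces $A$ to be invariant under $k\mapsto|2k|$, which is impossible
because $2$ is a primitive root.

So $\Lambda_n=\Lambda_{n'}$ only if $n'$ equals $n$ or its reflection. All
multiplicities are at most two, which proves (III).

The existence of a triple eigenvalue is an analytic condition on
$(J,b,\varphi)$, and we have found a point where it fails. It follows that for
almost all $(J,b,\varphi)$, not only on the self-dual line, the KIC ring with such
a prime number of spins has simple spectrum in every sector of non-zero momentum.

\section{Conclusion and Outlook}\label{sec:end}

On the self-dual line, and at the times covered by (II), the question raised in
\cite{AWGG2} has a positive answer. In a long homogeneous chain the form factor
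and the harmonics of the density of states have a limiting distribution which is
the same for all generic fields. The trace is Gaussian, as expected for the
disordered chain \cite{FBP}, but its variance is $2^{T+1}$ instead of $2T$. Read
with $N$ as the time, the same result establishes Gaussian fluctuations on the
plateau of the form factor for an interacting ring of $T$ spins, with no
hypothesis on its spectrum.

Several cases remain open. For even $T$ the Fourier transform \eqref{modes} is
singular in characteristic $2$, and our argument does not apply. For odd times
which violate \eqref{order}, such as $T=2^j\pm1$, we obtain the growth rate but
neither the prefactor nor the distribution. The $2$-adic expansion shows that
eigenvalues differ, but gives no useful bound on their distance on the unit
circle, so we do not know how large $N$ has to be. Away from the self-dual line
the dual eigenvalues differ in modulus, and the large-$T$ behavior of the
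leading ones is not determined by the present method.

\begin{thebibliography}{99}
\bibitem{AWGG2} M.~Akila, D.~Waltner, B.~Gutkin and T.~Guhr, Particle-time duality
in the kicked Ising chain II: Applications to the spectrum, arXiv:1602.07479.
\bibitem{AWGG1} M.~Akila, D.~Waltner, B.~Gutkin and T.~Guhr, Particle-time duality
in the kicked Ising chain I: The dual operator, arXiv:1602.07130; see also
J.~Phys.~A \textbf{49}, 375101 (2016).
\bibitem{PP} C.~Pineda and T.~Prosen, Phys.\ Rev.\ E \textbf{76}, 061127 (2007).
\bibitem{BKP} B.~Bertini, P.~Kos and T.~Prosen, Phys.\ Rev.\ Lett.\ \textbf{121},
264101 (2018), arXiv:1805.00931.
\bibitem{BKP2} B.~Bertini, P.~Kos and T.~Prosen, Commun.\ Math.\ Phys.\
\textbf{387}, 597 (2021).
\bibitem{FBP} A.~Flack, B.~Bertini and T.~Prosen, Phys.\ Rev.\ Research
\textbf{2}, 043403 (2020), arXiv:2009.03199.
\bibitem{GS} D.~Gupta and B.~Swingle, Generalized spectral statistics in the
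kicked Ising model, arXiv:2506.15816.
\bibitem{Braun} P.~Braun, D.~Waltner, M.~Akila, B.~Gutkin and T.~Guhr, Phys.\
Rev.\ E \textbf{101}, 052201 (2020), arXiv:1902.06265.
\bibitem{Chan} A.~Chan, S.~Shivam, D.~A.~Huse and A.~De~Luca, Many-body quantum
chaos and space-time translational invariance, arXiv:2109.04475.
\bibitem{RP} J.~Riddell and N.~Pagliaroli, No-resonance conditions, random
matrices, and quantum chaotic models, arXiv:2307.05417.
\bibitem{CVOH} L.~Campos Venuti, J.~Odavi\'c and A.~Hamma, Integrability and chaos
via fractal analysis of spectral form factors: Gaussian approximations and exact
results, arXiv:2505.05199.
\bibitem{KLW} J.~P.~Keating, N.~Linden and H.~J.~Wells, Spectra and eigenstates of
spin chain Hamiltonians, arXiv:1403.1121.
\bibitem{Kurl} P.~Kurlberg, On the order of unimodular matrices modulo integers,
arXiv:math/0202053, Theorem~1.
\bibitem{Hooley} C.~Hooley, J.~Reine Angew.\ Math.\ \textbf{225}, 209 (1967).
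\bibitem{OAI} OpenAI, Primitive roots for every admissible integer base, preprint
(2026), github.com/openai/math.
\bibitem{NRS} G.~Nebe, E.~M.~Rains and N.~J.~A.~Sloane, Des.\ Codes Cryptogr.\
\textbf{24}, 99 (2001).
\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, J.~Amer.\ Math.\ Soc.\
\textbf{28}, 669 (2015); D.~Saxton and A.~Thomason, Invent.\ Math.\ \textbf{201},
925 (2015).
\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in
\emph{Surveys in Combinatorics 1989} (Cambridge University Press), p.~148.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}
(Springer, 1966), chapter~II.
\bibitem{Vosper} A.~G.~Vosper, J.~London Math.\ Soc.\ \textbf{31}, 200 (1956).
\end{thebibliography}
\end{document}
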